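\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
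\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Poisson geometry of PI regular algebras]{Poisson geometry of PI Artin--Schelter\\ regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian Artin--Schelter regular algebra, of any global dimension $d$, that is module-finite over its center $Z$. We show that two basic features of the PI 3-dimensional Sklyanin algebras persist in this generality. First, $A$ has a normal element $g$, central if $A$ is Calabi--Yau, whose degree is the Gorenstein parameter times a constant depending only on $d$. Second, once the PI degree is large in terms of the Gorenstein parameter and the number of generators, $A$ is a specialization of a non-PI algebra. This makes $A$ a Poisson $Z$-order with nonzero bracket, for which $gA$ is a Poisson ideal and all small representations lie over symplectic points. We also prove a Hochschild--Kostant--Rosenberg theorem that classifies the Poisson orders on every homologically homogeneous algebra, and we write the Hilbert series of $A$ as an Euler product over its irreducible representations.
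\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The base field is $\C$. If an affine algebra $A$ is module-finite over its center $Z$, then its irreducible representations are those of the finite-dimensional algebras $A/\mm A$, where $\mm$ runs over the maximal ideals of $Z$. Brown and Gordon \cite{BG} showed that these algebras are constant along symplectic cores when $A$ is a \emph{Poisson $Z$-order}, that is, when $Z$ has a Poisson bracket whose Hamiltonian derivations extend to $A$. Such structures have been built one family at a time: for quantum groups at roots of unity \cite{DKP}, for symplectic reflection algebras \cite{BG,EG}, and, by Walton, Wang and Yakimov, for the PI Sklyanin algebras of dimensions 3 and 4 \cite{WWY,WWY2}.

The analysis in \cite{WWY} of a 3-dimensional Sklyanin algebra $S$ of PI degree $n$ rests on two facts. The first is that $S$ has a central element $g$ of degree 3 \cite{AS,ATV}, however large $n$ may be; the other generators of the center have degree $n$. The second is that $S$ is a specialization of a non-PI algebra, and that this yields a nonzero bracket with $g$ as a Casimir. The proofs use the defining relations, the elliptic curve attached to $S$, and an explicit presentation of the center. In \cite[Section 7]{WWY} the authors propose to carry the method over to other elliptic algebras.

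We show that such facts follow from regularity alone. They hold in every dimension, although regular algebras are not classified beyond dimension 3 and their centers are unknown in general.

By a \emph{PI regular algebra} we mean a connected graded noetherian PI algebra $A$ of finite global dimension $d\ge1$. It need not be quadratic or generated in degree 1. By \cite{SZ}, $A$ is an Artin--Schelter regular domain and is module-finite over its center $Z$. Its \emph{Gorenstein parameter} $\ell$ is defined by $\Ext^d_A(\C,A)\cong\C(\ell)$. For a height one prime $\pp$ of $Z$, let $J_\pp$ be the Jacobson radical of $A_\pp$. The \emph{ramification index} $e_\pp$ is defined by $J_\pp^{e_\pp}=\pp A_\pp$, and $\pp$ is \emph{ramified} if $e_\pp>1$. Here is the main result.

\begin{theorem}\label{tmain}
\begin{enumerate}
\item For each $d$ there is a positive integer $M=M(d)$ with the following property. Every PI regular algebra $A$ of global dimension $d$ and Gorenstein parameter $\ell$ has a nonzero normal element $g$ of degree $M\ell$, which is central if $A$ is Calabi--Yau. Moreover, $gA_\pp=J_\pp^{M}$ whenever $e_\pp>M$.

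\smallskip
\item For all positive integers $r,\ell,b$ there is a constant $C$ with the following property. Let $A$ be a PI regular algebra with $r$ generators, Gorenstein parameter $\ell$, and PI degree greater than $C$. Then $A$ has a flat graded deformation over $\C[[\hbar]]$ that is not PI, and specialization makes $A$ a Poisson $Z$-order such that:
\begin{enumerate}
\item the bracket on $Z$ is nonzero and homogeneous of degree $0$;
\item every homogeneous central element of degree at most $b$ is a Casimir, and every homogeneous normal element of degree at most $b$ generates a Poisson ideal of $A$;
\item the bracket vanishes at the central annihilator of every irreducible representation of dimension at most $b$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The content of part (1) is that the degree of $g$ does not depend on the PI degree. For $b\ge M\ell$, part (2b) applies to $g$. Part (2c) says that only large representations occur over symplectic leaves of positive dimension. This is a qualitative form of the pattern predicted for quantum groups by De Concini, Kac and Procesi \cite{DKP}. Examples in the appendix show that part (1) fails without the PI hypothesis, and that part (2) fails without a lower bound on the PI degree.

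The second theorem determines all Poisson $Z$-order structures, and it needs no grading. We call $A$ a \emph{regular order} if it is a prime affine algebra, module-finite over its center $Z$, whose simple modules all have the same finite projective dimension. These are the homologically homogeneous algebras of \cite{BH,SV}. They include PI regular algebras and all noncommutative crepant resolutions, twisted or not \cite{VdB2}.

Let $\XX^p$ be the $Z$-module of \emph{logarithmic $p$-vector fields}. Its elements are the alternating maps $\theta\colon Z^p\to Z$ that are derivations in each variable and satisfy $\theta(\pp,Z,\dots,Z)\subseteq\pp$ for every ramified $\pp$. For a Hochschild $p$-cocycle $\gamma$ of $A$ and $z_1,\dots,z_p\in Z$, put
\begin{equation}\label{rho}
\rho(\gamma)(z_1,\dots,z_p):=\sum_{w\in S_p}\sgn(w)\,\gamma(z_{w(1)},\dots,z_{w(p)}).
\end{equation}

\begin{theorem}\label{tHKR}
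Let $A$ be a regular order. For every $p\ge1$, formula \eqref{rho} defines a surjection
\[
\rho\colon \HH^p(A)\longrightarrow\XX^p
\]
whose kernel is the $Z$-torsion submodule. For $p=1$ it is an isomorphism. Thus a derivation of $Z$ extends to $A$ if and only if it preserves the ramified primes, and the extension is unique up to an inner derivation.
\end{theorem}

\begin{corollary}\label{cPord}
Let $A$ be a regular order. For a Poisson bracket on $Z$, the following are equivalent:
\begin{enumerate}
\item it comes from a Poisson $Z$-order structure on $A$;
\item every ramified prime of $Z$ is a Poisson ideal;
\item it is induced by a first order deformation of $A$.
\end{enumerate}
The Poisson order is determined by the bracket up to inner derivations. If a reductive group acts rationally on $A$ and preserves the bracket, then the Poisson order can be chosen to be equivariant.
\end{corollary}

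A Calabi--Yau order has no ramified primes, so \emph{every} Poisson bracket on its center comes from a Poisson order. Applied to the Jacobian bracket on the center of $S$, this gives \cite[Theorem 1.1]{WWY}. In the special setting of simultaneous resolutions, Karmazyn and Pan \cite{KP} lift logarithmic vector fields to the endomorphism algebra of a tilting bundle. Theorem~\ref{tHKR} requires no crepant resolution.

We turn to representations. Let $X:=\Spec Z$ and let $D\subset X$ be the union of the ramified divisors. Following Saito \cite{Sa}, two points of $X$ lie in the same \emph{logarithmic stratum} if they are joined by a chain of holomorphic integral curves of elements of $\XX^1$. If $A$ is a PI regular algebra, then $\C^\times$ acts on the isomorphism classes of its irreducible representations. For $x\in\Proj Z$, let $\nu_m(x)$ be the number of $\C^\times$-orbits of nontrivial irreducible representations that lie over $x$ and have stabilizer of order $m$.

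\begin{theorem}\label{trep}
\begin{enumerate}
\item If $A$ is a regular order and $x,y\in X$ lie in the same logarithmic stratum, then $A/\mm_xA\cong A/\mm_yA$.
\item If $A$ is a PI regular algebra, then the functions $\nu_m$ are constructible, and the Hilbert series of $A$ is
\[
H_A(t)=\prod_{m\ge1}(1-t^m)^{-c_m},\qquad c_m:=\int_{\Proj Z}\nu_m\,d\chi .
\]
Here $\int\nu\,d\chi=\sum_k k\,\chi(\nu^{-1}(k))$, and $\chi$ is the Euler characteristic with compact supports.
\end{enumerate}
\end{theorem}

Part (1) is a version of the Brown--Gordon theorem in which no bracket is chosen; each symplectic leaf of each Poisson order lies in one logarithmic stratum. Part (2) says, for instance, that the orbits with trivial stabilizer have Euler characteristic $\dim A_1$. For the algebra $S$ with $3\mid n$, this forces the existence of the intermediate representations in \cite[Theorem 1.4]{WWY}.

The proofs start from the work of Stafford and Van den Bergh \cite{SV}. As noted by Ingalls and Yasuda \cite{IY}, it implies that $X$ with its ramification divisor is a Kawamata log terminal (klt) pair. For Theorem~\ref{tHKR} we reduce to the Calabi--Yau case and convert a polyvector field into a differential form. By \cite{GKKP} the form extends to a smooth alteration of $X$ that splits $A$ generically. Since $A$ has finite global dimension, the form can be pushed forward from there to the Hochschild homology of $A$.

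For Theorem~\ref{tmain}(1) we view $\Proj Z$ as a log Fano pair, as is done for orders on surfaces in \cite{CK}. The element $g$ then comes from Birkar's boundedness of complements \cite{Bi}. For Theorem~\ref{tmain}(2) we use the idea of \cite{WWY} of specializing at the highest possible level. Theorem~\ref{tHKR} replaces the description of derivations of $S$ used there, and a noetherian parameter space replaces the explicit family of Sklyanin algebras.

Section~\ref{sback} collects background. Theorem~\ref{tHKR} and Corollary~\ref{cPord} are proved in Section~\ref{sHKR}, the two parts of Theorem~\ref{tmain} in Sections~\ref{sg} and~\ref{sspec}, and Theorem~\ref{trep} in Section~\ref{srep}. Section~\ref{sfurther} lists what remains open, and Section~\ref{sex} contains examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background material and preliminary results}\label{sback}

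\subsection{Poisson orders and specialization}\label{sPord}

\begin{definition}[\cite{BG}]
Let $A$ be module-finite over its center $Z$. A \emph{Poisson $Z$-order} structure on $A$ is a linear map $\partial\colon Z\to\Der(A)$ such that $\{z,z'\}:=\partial_z(z')$ is a Poisson bracket on $Z$. An ideal of $A$ is \emph{Poisson} if it is stable under every $\partial_z$.
\end{definition}

We recall specialization of level $N$ from \cite[Section 2.1]{WWY}. Let $A=A_\hbar/\hbar A_\hbar$, where $\hbar$ is a central non-zero-divisor of $A_\hbar$. Call $u\in A_\hbar$ \emph{$N$-central} if $[u,A_\hbar]\subseteq\hbar^NA_\hbar$. Suppose that every $z\in Z$ has an $N$-central lift $\wt z$, and choose these lifts linearly in $z$. For $a\in A$ with any lift $\wt a$, set
\begin{equation}\label{level}
\partial_z(a):=\hbar^{-N}[\wt z,\wt a]\bmod\hbar .
\end{equation}
This is a derivation of $A$. The bracket $\{z,z'\}=\partial_z(z')$ is antisymmetric and does not depend on the lift of $z'$. Hence it does not depend on the $N$-central lift of $z$ either. The Jacobi identity in $A_\hbar$ shows that $\hbar^{-N}[\wt z,\wt z\,']$ is an $N$-central lift of $\{z,z'\}$, and then that $\{\,,\}$ satisfies the Jacobi identity. So \eqref{level} defines a Poisson order, said to be of \emph{level} $N$.

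\subsection{Regular orders and their canonical covers}

Let $A$ be a regular order of PI degree $n$ whose simple modules have projective dimension $d$. Let $K$ be the fraction field of $Z$ and put $Q:=A\otimes_ZK$. Write $D_\pp\subset X$ for the divisor of a height one prime $\pp$, and set
\[
\Delta:=\sum_\pp\Big(1-\frac1{e_\pp}\Big)D_\pp,\qquad \omega_A:=\Hom_Z(A,\omega_Z).
\]
The reduced trace identifies $\omega_A$ with a sub-bimodule of $Q\otimes_K\Omega^d_K$. We call $A$ \emph{Calabi--Yau} if $\omega_A\cong A$ as bimodules.

\begin{proposition}[{\cite[Theorem 1.1 and Sections 2--4]{SV}}]\label{pSV}
Retain the notation above.
\begin{enumerate}
\item $X$ is a normal variety of dimension $d$ with rational singularities. The algebra $A$ has global dimension $d$ and is Cohen--Macaulay, hence reflexive, over $Z$. Each $A_\pp$ with $\pp$ of height one is hereditary.
\item The bimodule $\omega_A$ is invertible, and $(\omega_A)_\pp=J_\pp^{1-e_\pp}\otimes\omega_Z$.
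\item $A$ has a finite resolution by finitely generated projective bimodules, and $\mathrm{R}\!\Hom_{A^e}(A,A^e)\cong\omega_A^{-1}[-d]$.
\item Locally on $X$ we have $\omega_A^m\cong A$ as bimodules for some $m\ge1$. If this holds globally and $m$ is minimal, then
\[
\Lambda:=A\oplus\omega_A\oplus\dots\oplus\omega_A^{m-1}
\]
is a Calabi--Yau regular order. Its quotient ring is $Q\otimes_KK(a^{1/m})$, where $0\neq\varpi\in\Omega^d_K$ and $a\varpi^m$, with $a\in K$, is the chosen central generator of $\omega_A^m$.
\end{enumerate}
\end{proposition}

In part (4), the group $\mu_m$ acts on $\Lambda$ with invariants $A$. Let $X'$ be the spectrum of the center of $\Lambda$. It is the normalization of $X$ in $K(a^{1/m})$. The last assertion of the next lemma is due to Ingalls and Yasuda \cite{IY}.

\begin{lemma}\label{lklt}
\begin{enumerate}
\item If $A$ is Calabi--Yau, then $\Delta=0$, the order $A$ is Azumaya in codimension one, and $X$ is klt.
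\item The cover $X'\to X$ has ramification index $e_\pp$ along each $D_\pp$.
\item For every regular order, the pair $(X,\Delta)$ is klt.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\omega_A$ has a central generator, then $J_\pp^{1-e_\pp}$ is a power of $\pp A_\pp$, so $e_\pp=1$. Thus $A_\pp/\pp A_\pp$ is semisimple and $A_\pp$ is Azumaya. The same element generates $\omega_Z$. So $X$ is Gorenstein with rational singularities, and hence is klt \cite[Corollary 5.24]{KM}.

(2) Take $K_X=\dv\varpi$. Proposition~\ref{pSV}(2) gives $\dv a=-m(K_X+\Delta)$. Thus $\ord_\pp a\equiv m/e_\pp$ modulo $m$, and adjoining $a^{1/m}$ produces ramification index $e_\pp$.

(3) The question is local. By (2), $K_{X'}$ is the pullback of $K_X+\Delta$. Now apply (1) to $\Lambda$ and use \cite[Proposition 5.20]{KM}.
\end{proof}

\subsection{PI regular algebras}\label{sAS}

Let $A$ be a PI regular algebra. By \cite{SZ} it satisfies the Cohen--Macaulay condition, so each simple module has projective dimension $d$. Hence $A$ is a regular order. We use three standard consequences of Artin--Schelter regularity.
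\begin{itemize}
\item The bimodule $\omega_A$ is free on each side on a single element of degree $\ell$.
\item The minimal free resolution of $\C$ is self-dual, so every $\Tor^A_i(\C,\C)$ lies in degrees at most $\ell$. In particular, so do the generators and relations of $A$, and $d\le\ell$.
\item $1/H_A(t)$ is a polynomial of degree $\ell$ whose multiset of roots is stable under inversion.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The structure of Poisson orders on regular orders}\label{sHKR}

In this section $A$ is a regular order and modules are right modules. Since $A^e$ is noetherian, the Hochschild homology and cohomology of $A$ commute with localization in $Z$.

\subsection{Derivations of regular orders}

\begin{lemma}\label{llog}
Formula \eqref{rho} defines a $Z$-linear map $\rho\colon\HH^p(A)\to\XX^p$.
\end{lemma}

\begin{proof}
The Gerstenhaber bracket with a central element inserts that element into a cochain in all positions, with alternating signs. It preserves cocycles and coboundaries. So $\rho(\gamma)$ depends only on the class of $\gamma$, and $\rho(\gamma)(-,z_2,\dots,z_p)$ is the restriction to $Z$ of a derivation $\delta$ of $A$. Such a derivation preserves $Z$, and we must show that it preserves each ramified prime $\pp$.

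Over a splitting field of $Q$, the map $\delta$ is the sum of an entrywise derivation and an inner one. So it commutes with the reduced trace. It therefore preserves the nonzero ideal $\mathfrak d$ of $Z$ generated by the determinants $\det(\tr(a_ia'_j))_{i,j=1}^{n^2}$ with $a_i,a'_j\in A$. The trace form of $A_\pp/\pp A_\pp$ vanishes on the radical, which is nonzero. Hence $\mathfrak d\subseteq\pp$, and $\pp$ is a minimal prime over $\mathfrak d$. In characteristic zero, the minimal primes over a $\delta$-stable ideal are $\delta$-stable.
\end{proof}

\begin{lemma}\label{linner}
A derivation of $A$ that vanishes on $Z$ is inner.
\end{lemma}

\begin{proof}
By the Skolem--Noether theorem the derivation is $\ad_q$ for some $q\in Q$, and we may assume $\tr q=0$. Since $A$ is reflexive, it is enough to show that $q\in A\otimes_ZO$, where $O$ is the completed strict henselization of $Z$ at a height one prime.

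The order $B:=A\otimes_ZO$ is hereditary in a split algebra. So it is isomorphic to the ring of matrices over $O$ that are block upper triangular modulo the maximal ideal \cite[Theorem 39.14]{Re}. In particular $B$ contains the matrix units $E_{ij}$ with $i\le j$. For $i\ne j$ we get
\[
q_{ij}E_{ij}=E_{ii}[q,E_{jj}]\in B.
\]
Subtracting these terms, we may assume that $q$ is diagonal. Then $[q,E_{1j}]=(q_{11}-q_{jj})E_{1j}$ lies in $B$, so $q_{11}-q_{jj}\in O$ for all $j$. As $\sum_jq_{jj}=0$ and $n$ is invertible, every $q_{jj}$ lies in $O$.
\end{proof}

\subsection{Differential forms and Hochschild homology}

Define $\iota\colon\Omega^j_Z\to\HH_j(A)$ by
\begin{equation}\label{iota}
\iota(z_0\,dz_1\wedge\dots\wedge dz_j):=\sum_{w\in S_j}\sgn(w)\,z_0\otimes z_{w(1)}\otimes\dots\otimes z_{w(j)}.
\end{equation}
This is the Hochschild--Kostant--Rosenberg map followed by the map induced by $Z\subseteq A$. Let $X^\circ$ be the open set where $X$ is smooth and $A$ is Azumaya. Over $X^\circ$ the map $\iota$ is an isomorphism: \'etale locally $A$ is a matrix algebra, and Morita invariance identifies $\iota$ with multiplication by $n$ (see \cite{CW}). In particular
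\[
\iota\colon\Omega^j_K\xrightarrow{\ \sim\ }\HH_j(Q)=\HH_j(A)\otimes_ZK.
\]
If $A$ is Calabi--Yau, then $X\setminus X^\circ$ has codimension at least 2. The following is the key step of this section.

\begin{proposition}\label{pforms}
Let $A$ be Calabi--Yau and let $\alpha\in H^0(X^\circ,\Omega^j)$. Then $\iota(\alpha)$ lies in the image of $\HH_j(A)\to\HH_j(Q)$.
\end{proposition}

\begin{proof}
Choose a finite extension $L/K$ that splits $Q$, and let $W\cong L^n$ be the simple module over $Q\otimes_KL$. Let $\wt Z$ be the integral closure of $Z$ in $L$. Choose a finitely generated $\wt Z$-submodule $E\subset W$ that spans $W$ and is stable under $A$.

By blowing up and resolving singularities, we find a smooth variety $Y$, projective and birational over $\Spec\wt Z$, with two properties. The pullback of $E$ modulo torsion is a vector bundle $\mathcal E$, and $f\colon Y\to X$ factors through a log resolution of $X$. The algebra $A$ acts on $\mathcal E$ by $\mathcal O_Y$-linear maps.

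The variety $X$ is klt by Lemma~\ref{lklt}(1). The extension theorem \cite[Theorem 1.4]{GKKP} says that a regular form on the smooth locus of a klt variety extends regularly to a log resolution. Hence $f^*\alpha\in H^0(Y,\Omega_Y^j)$. The decomposition
\[
\HH_j(\Perf Y)\cong\bigoplus_iH^i(Y,\Omega_Y^{i+j})
\]
of \cite{Ke1,We} is compatible with restriction to open sets. So there is a class $\beta\in\HH_j(\Perf Y)$ whose restriction to the generic point is $f^*\alpha\in\Omega^j_L$.

For a perfect complex $\mathcal F$ on $Y$, put $\Phi(\mathcal F):=\mathrm R\Gamma(Y,\mathcal F\otimes\mathcal E)$. Since $f$ is proper, this complex of $A$-modules has bounded, finitely generated cohomology. Since $A$ has finite global dimension, it is perfect. The generic fiber of $f$ is $\Spec L$, so flat base change gives a commutative square of dg functors
\[
\begin{CD}
\Perf Y @>{\Phi}>> \Perf A\\
@VVV @VVV\\
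\Perf L @>{-\otimes_LW}>> \Perf Q .
\end{CD}
\]
Thus the image of $\Phi_*\beta\in\HH_j(A)$ in $\HH_j(Q)$ is the image of $\alpha\in\HH_j(K)$ under the functor $-\otimes_KW$. As $(K,Q)$-bimodules,
\[
W^{\oplus n}\cong Q\otimes_KL\cong Q^{\oplus[L:K]}.
\]
Hochschild homology is additive in the functor, and $-\otimes_KQ$ induces $\iota$. Therefore $\Phi_*\beta$ maps to $\frac{[L:K]}{n}\,\iota(\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{tHKR}}

Suppose first that $A$ is Calabi--Yau. By Proposition~\ref{pSV}(3) and Van den Bergh duality \cite{VdB,dTV}, there is $\xi\in\HH_d(A)$ such that
\[
-\cap\xi\colon\HH^p(A)\longrightarrow\HH_{d-p}(A)
\]
is an isomorphism for every $p$. Taking $p=0$, we see that $\xi$ generates $\HH_d(A)$ over $Z$. So over $X^\circ$ we have $\xi=\iota(\varpi)$ for a nowhere vanishing $d$-form $\varpi$.

Up to sign, the cap product with $\gamma$ sends $z_0\otimes\dots\otimes z_d$ to $z_0\gamma(z_1,\dots,z_p)\otimes z_{p+1}\otimes\dots\otimes z_d$. Comparing \eqref{rho} with \eqref{iota}, and using $Z$-linearity to clear denominators, we get
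\begin{equation}\label{cap}
\gamma\cap\xi=\pm\,\iota\big(\rho(\gamma)\,\lrcorner\,\varpi\big)\quad\text{in }\HH_{d-p}(Q).
\end{equation}
Now let $\theta\in\XX^p$. The form $\theta\,\lrcorner\,\varpi$ is regular on $X^\circ$. By Proposition~\ref{pforms} and duality, there is $\gamma\in\HH^p(A)$ such that $\gamma\cap\xi$ maps to $\iota(\theta\,\lrcorner\,\varpi)$. By \eqref{cap}, $\rho(\gamma)=\pm\theta$. So $\rho$ is surjective. Equation \eqref{cap} also shows that $\rho\otimes K$ is injective.

Next let $A$ be any regular order. Surjectivity of $\rho$ can be checked locally on $X$, so we may assume that $\Lambda$ is defined as in Proposition~\ref{pSV}(4). Let $\theta\in\XX^p$. At a general point of a ramified divisor $t=0$, the field $\theta$ involves $\partial_t$ only through $t\partial_t$. By Lemma~\ref{lklt}(2), the cover $X'\to X$ is \'etale locally given there by $t=y^e$, and $t\partial_t=\frac1ey\partial_y$. Along the other divisors the cover is \'etale. As $X'$ is normal, $\theta$ lifts to a regular $\mu_m$-invariant $p$-vector field $\theta'$ on $X'$.

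By the first case, $\theta'=\rho(\gamma')$ for a cocycle $\gamma'$ on $\Lambda$. After averaging, $\gamma'$ is $\mu_m$-equivariant. It then restricts to a cocycle $\gamma$ on $A=\Lambda^{\mu_m}$ with values in $A$, and $\rho(\gamma)=\theta$.

Over a small affine open subset of $X^\circ$ the order $A$ is Calabi--Yau, so $\rho\otimes K$ is injective. As $\XX^p$ is torsion-free, $\ker\rho$ is the torsion submodule. For $p=1$ the kernel is zero by Lemma~\ref{linner}. \qed

\subsection{Proof of Corollary~\ref{cPord}}

Lemma~\ref{llog} gives (1)$\Rightarrow$(2). If (2) holds, then the bracket lies in $\XX^2$, so it equals $\rho(\gamma)$ for a $2$-cocycle $\gamma$. The product $aa'+\hbar\gamma(a,a')$ on $A[\hbar]/(\hbar^2)$ gives (3). Given (3), the derivations $\partial_z=\gamma(z,-)-\gamma(-,z)$ give (1). Uniqueness is Lemma~\ref{linner}.

Finally, a rational action of a reductive group on the affine algebra $A$ makes $\Der(A)\to\XX^1$ a surjection of rational modules. Compose an equivariant linear section of it with $z\mapsto\{z,-\}$. \qed

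%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the normal element $g$}\label{sg}

Let $A$ be a PI regular algebra. If $d=1$, then $A=\C[x]$ and we take $g=x$. So assume that $d\ge2$, and put $P:=\Proj Z$.

\subsection{The log Fano pair of $A$}

Let $\pi\colon X\setminus\{0\}\to P$ be the quotient map. The prime divisors $\Gamma$ of $P$ correspond to the homogeneous height one primes $\pp$ of $Z$, and all ramified primes are homogeneous. Define $q_\Gamma$ by $\pi^*\Gamma=q_\Gamma D_\pp$, and set
\[
\Delta_P:=\sum_\Gamma\Big(1-\frac{1}{q_\Gamma e_\pp}\Big)\Gamma .
\]
Fix a nonzero rational top form $\varphi$ on $P$ and a nonzero homogeneous $u\in Z$ of positive degree. Then $\varpi:=\pi^*\varphi\wedge du/u$ is a rational $d$-form on $X$ of degree $0$. We take $K_P=\dv\varphi$ and $K_X=\dv\varpi$.

\begin{lemma}\label{lFano}
We have $K_X+\Delta=\pi^*(K_P+\Delta_P)$. The pair $(P,\Delta_P)$ is klt, and $-(K_P+\Delta_P)$ is ample.
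\end{lemma}

\begin{proof}
Let $0\ne f\in Z$ be homogeneous of degree $k>0$, and let $F\subset X$ be the hypersurface $f=1$. The action map $\C^\times\times F\to X_f$ is finite and \'etale. Hence $F$ is normal and $(F,\Delta|_F)$ is klt, by Lemma~\ref{lklt}(3). The finite map $F\to F/\mu_k=P_f$ has ramification index $q_\Gamma$ over $\Gamma$.

The pullback of $\varpi$ to $\C^\times\times F$ is a nonzero constant times $\varphi|_F\wedge d\lambda/\lambda$, where $\lambda$ is the coordinate on $\C^\times$. The Hurwitz formula therefore gives
\[
\ord_\pp\varpi+1=q_\Gamma(\ord_\Gamma\varphi+1).
\]
This proves the first claim. It also shows that $K_F+\Delta|_F$ is the pullback of $K_P+\Delta_P$. So $(P,\Delta_P)$ is klt by \cite[Proposition 5.20]{KM}.

Choose $m\ge1$ with $m(K_X+\Delta)$ Cartier. A graded projective $Z$-module is free, so $-m(K_X+\Delta)=\dv a$ for a homogeneous $a\in K$. By Proposition~\ref{pSV}(2), $a\varpi^m$ generates $\omega_A^m$ in codimension one, and hence everywhere. It follows that $\deg a=m\ell>0$. So a sufficiently divisible multiple $-jm(K_P+\Delta_P)$ is a divisor of the ample line bundle $\mathcal O_P(jm\ell)$.
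\end{proof}

We use the following case of Birkar's theorem.

\begin{theorem}[{\cite[Theorem 1.7]{Bi}}]\label{tBirkar}
For each $d$ there is a positive integer $M$ with the following property. Let $(P,\Delta_P)$ be a projective klt pair of dimension $d-1$ such that $-(K_P+\Delta_P)$ is ample and each coefficient of $\Delta_P$ has the form $1-1/k$ with $k\in\Z_{>0}$. Then there is a divisor $\Delta^+\ge\Delta_P$ such that $(P,\Delta^+)$ is log canonical and $M(K_P+\Delta^+)$ is principal.
\end{theorem}

\subsection{Proof of Theorem~\ref{tmain}(1)}

By Lemma~\ref{lFano} and Theorem~\ref{tBirkar}, we can write $M(K_P+\Delta^+)=\dv\psi$ with $\psi\in\C(P)$. Put
\[
s:=\psi\,\varpi^{-M}\in(\Omega^d_K)^{\otimes(-M)}.
\]
This element has degree $0$, and Lemma~\ref{lFano} gives
\begin{equation}\label{divs}
\dv s=M\Delta+M\pi^*(\Delta^+-\Delta_P)\ \ge\ M\Delta .
\end{equation}
So $e_\pp\ord_\pp s\ge M(e_\pp-1)$ for every $\pp$. By Proposition~\ref{pSV}(2),
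\begin{equation}\label{omegaM}
(\omega_A^{-M})_\pp=J_\pp^{M(e_\pp-1)}\otimes\omega_{Z_\pp}^{-M}.
\end{equation}
Since $\omega_A^{-M}$ is reflexive, we conclude that $s\in\omega_A^{-M}$. Clearly $s$ commutes with $A$.

By Section~\ref{sAS}, $\omega_A^{-M}=Aw=wA$ for an element $w$ of degree $-M\ell$. There is an automorphism $\tau$ of $A$ with $wa=\tau(a)w$, and $\tau$ is the identity if $A$ is Calabi--Yau. Write $s=gw$. Then $g$ is a nonzero element of $A$ of degree $M\ell$. The equation $as=sa$ reads $ag=g\tau(a)$. So $g$ is normal, and it is central in the Calabi--Yau case.

Finally, suppose that $e_\pp>M$. The coefficients of $\Delta^+$ are at most $1$, so \eqref{divs} gives
\[
M-1<M\Big(1-\frac1{e_\pp}\Big)\le\ord_\pp s\le M .
\]
Hence $\ord_\pp s=M$. Comparing with \eqref{omegaM}, we get $gA_\pp=J_\pp^{Me_\pp-M(e_\pp-1)}=J_\pp^M$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
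\section{Construction of non-trivial Poisson orders}\label{sspec}

\subsection{Specialization at the highest level}

A \emph{graded deformation} of a PI regular algebra $A$ is a nonnegatively graded algebra $A_\hbar$ with a homogeneous central non-zero-divisor $\hbar$ such that $A_\hbar/\hbar A_\hbar=A$. If $\deg\hbar=0$, we also require $A_\hbar$ to be a $\C[[\hbar]]$-algebra whose graded pieces are free of finite rank.

The next argument is modeled on \cite[Section 4.3]{WWY}. For commutative $A$, compare \cite[Section 15]{EG}.

\begin{proposition}\label{pdich}
Let $A_\hbar$ be a graded deformation of $A$ that is not module-finite over its center. Then there is $N\ge1$ such that every element of $Z$ has an $N$-central lift and the Poisson order of level $N$ has a nonzero bracket. This bracket is homogeneous of degree $-N\deg\hbar$.
\end{proposition}

\begin{proof}
Fix a homogeneous basis of $Z$ and homogeneous lifts $\wt z$ of its elements. These lifts are $1$-central. Suppose that they are $N$-central and that the bracket of level $N$ is zero. Then each $\partial_z$ vanishes on $Z$. By Lemma~\ref{linner}, $\partial_z=\ad_a$ for some $a\in A$, which we may take homogeneous of degree $\deg z-N\deg\hbar$. For a homogeneous lift $\wt a$ of $a$, the element $\wt z-\hbar^N\wt a$ is an $(N+1)$-central homogeneous lift of $z$.

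Repeat this step as long as the bracket is zero. If the process never stops, then the lifts of each $z$ converge to a central lift; when $\deg\hbar>0$ they are eventually constant. Nakayama's lemma, applied in each degree, then shows that lifts of finitely many homogeneous generators of the $Z$-module $A$ generate $A_\hbar$ over its center. This contradicts the hypothesis.
\end{proof}

\subsection{A specialization setting for regular algebras}\label{ssetting}

Fix $\ell$, a finite-dimensional graded vector space $V$ in degrees $1,\dots,\ell$, and integers $h_1,\dots,h_\ell$. Let $T$ be the tensor algebra of $V$. Let $\MM$ be the set of graded subspaces $I\subseteq T_1\oplus\dots\oplus T_\ell$ such that $\dim T_i/I_i=h_i$ and
\[
T_iI_j+I_jT_i\subseteq I_{i+j}\quad\text{for }i+j\le\ell .
\]
It is a closed subset of a product of Grassmannians. A point $x$ of $\MM$ with values in a commutative algebra $R$ defines the graded $R$-algebra $A_x:=(T\otimes R)/(I_x)$.

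By Section~\ref{sAS}, every PI regular algebra with $r$ generators and Gorenstein parameter $\ell$ is of the form $A_x$ for a closed point $x$ of one of finitely many such spaces $\MM$. The next lemma is a standard flatness criterion.

\begin{lemma}\label{lflat}
Let $x\in\MM$ be a closed point such that $A:=A_x$ is Artin--Schelter regular with Gorenstein parameter $\ell$. Let $A_\hbar$ be the algebra defined by an arc $\Spec\C[[\hbar]]\to\MM$ through $x$. Then $A_\hbar$ is a graded deformation of $A$.
\end{lemma}

\begin{proof}
We show by induction that $B_i:=(A_\hbar)_i$ is free over $\C[[\hbar]]$. This holds for $i\le\ell$ by the definition of $\MM$. Let $m>\ell$ and assume it for $i<m$. For $j\ge2$, let $C_j$ be the sum of the free modules $B_{i_1}\otimes\dots\otimes B_{i_j}$ with all $i_k>0$ and $\sum i_k=m$. These form the part
\[
C_4\xrightarrow{\ d_4\ }C_3\xrightarrow{\ d_3\ }C_2
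\]
of the bar complex. Since $A_\hbar$ is presented by generators and relations of degree less than $m$, we have $B_m=\operatorname{coker}d_3$.

Modulo $\hbar$, the homology at $C_3$ is $\Tor_3^A(\C,\C)_m=0$. So the ranks of $d_3$ and $d_4$ modulo $\hbar$ add up to the rank of $C_3$. Over $\C((\hbar))$ neither rank is smaller, and their sum is at most the rank of $C_3$. Hence $d_3$ has the same rank over $\C$ and over $\C((\hbar))$, and its cokernel is free.
\end{proof}

\subsection{Proof of Theorem~\ref{tmain}(2)}\label{sproof}

It is enough to treat one space $\MM$. Let $\mathcal P\subseteq\MM$ be the set of closed points $x$ such that $A_x$ is a PI regular algebra with Gorenstein parameter $\ell$. Let $\mathcal B\subseteq\mathcal P$ consist of the points for which no deformation with the stated properties exists. We must show that the PI degree is bounded on $\mathcal B$.

Suppose not, and choose a minimal closed subset $\NN\subseteq\MM$ such that the PI degree is unbounded on $\mathcal B\cap\NN$. By minimality $\NN$ is irreducible, and the PI degree is unbounded on $\mathcal B\cap\NN^\circ$ for every dense open $\NN^\circ\subseteq\NN$. Let $\eta$ be the generic point of $\NN$.

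\smallskip
\emph{Step 1: the choice of $\NN^\circ$.} Choose $\NN^\circ$ smooth and such that the spaces $(A_x)_i$ form vector bundles over it for $i\le b+\ell$. Consider the following finitely many schemes of finite type over $\NN^\circ$, where $1\le i\le b$:
\begin{enumerate}
\item[(i)] the scheme of representations of $A_x$ on $\C^i$;
\item[(ii)] the scheme of $u\in(A_x)_i$ that commute with the generators;
\item[(iii)] the scheme of $u\in(A_x)_i$ with $\dim\big(u(A_x)_j+(A_x)_ju\big)\le h_j$ for $1\le j\le\ell$.
\end{enumerate}
Partition each of them into finitely many smooth locally closed subvarieties. By generic smoothness we may shrink $\NN^\circ$ so that all these subvarieties are smooth over $\NN^\circ$, or empty. Then every arc in $\NN^\circ$ through a point $x$ lifts to an arc through any given point of (i), (ii) or (iii) over $x$.

\smallskip
\emph{Step 2: the deformation.} Let $x\in\mathcal B\cap\NN^\circ$ and put $A:=A_x$. Sending local coordinates at $x$ to algebraically independent elements of $\hbar\C[[\hbar]]$ gives an arc through $x$ whose generic point maps to $\eta$. By Lemma~\ref{lflat} it defines a graded deformation $A_\hbar$ of $A$, and
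\[
A_\hbar\subset A_\hbar[\hbar^{-1}]=A_\eta\otimes_{\C(\NN)}\C((\hbar)).
\]

Suppose that $A_\eta$ is PI, so that it satisfies a nonzero multilinear identity of some degree $c$. Scale the identity so that its coefficients lie in $\C[[\hbar]]$ and are not all divisible by $\hbar$. Its reduction is a nonzero identity of $A$, so the PI degree of $A$ is at most $c/2$. As $c$ does not depend on $x$, this contradicts the choice of $\NN$.

Hence neither $A_\eta$ nor $A_\hbar$ is PI. Proposition~\ref{pdich} now gives a Poisson order of some level $N$ on $A$ that satisfies (a).

\smallskip
\emph{Step 3: properties \textup{(b)} and \textup{(c)}.} By (ii), a homogeneous $z\in Z$ of degree at most $b$ has a central lift. We may compute the bracket with this lift, so $z$ is a Casimir.

Let $u\ne0$ be homogeneous and normal of degree at most $b$. By (iii) it has a lift $\wt u$ that satisfies the rank conditions over $\C((\hbar))$. Since $A$ is a domain, left and right multiplication by $\wt u$ are injective with $\hbar$-torsion-free cokernels. For $j\le\ell$, the modules $\wt u(A_\hbar)_j$ and $(A_\hbar)_j\wt u$ are therefore saturated of rank $h_j$, and they span the same space over $\C((\hbar))$. So they are equal, and $\wt uA_\hbar$ is a two-sided ideal with $\hbar$-torsion-free quotient. Such an ideal is stable under each $\hbar^{-N}\ad_{\wt z}$. Hence $uA$ is a Poisson ideal, and (b) holds.

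Let $U$ be an irreducible representation of dimension at most $b$, with central annihilator $\mm$. By (i) it lifts to a representation of $A_\hbar$ on $U[[\hbar]]$. For $z,z'\in Z$, the element $\hbar^{-N}[\wt z,\wt z\,']$ of $A_\hbar$ has trace zero on $U[[\hbar]]$. So $\{z,z'\}$ has trace zero on $U$. It acts on $U$ by a scalar, and therefore $\{z,z'\}\in\mm$. This is (c).

Thus $x\notin\mathcal B$, a contradiction. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the representation theory of $A$}\label{srep}

\subsection{Proof of Theorem~\ref{trep}(1)}

We integrate derivations, as in \cite[Section 4]{BG}. Let $\theta\in\XX^1$, and let $\mathbb D\to X$ be an integral curve of $\theta$ defined on a disc. By Theorem~\ref{tHKR}, $\theta$ extends to a derivation $\delta$ of $A$. The formula
\[
\nabla(a\otimes\phi):=\delta(a)\otimes\phi+a\otimes\phi'
\]
defines a connection on the coherent sheaf of algebras $A\otimes_Z\mathcal O_{\mathbb D}$, and $\nabla$ is a derivation of this sheaf. A coherent sheaf with a connection on a disc has a basis of horizontal sections. The horizontal sections form an algebra, which maps isomorphically onto every fiber. \qed

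\smallskip
The set $X^{\mathrm{smooth}}\setminus D$ is connected, and $\XX^1$ spans its tangent spaces. So it lies in one logarithmic stratum, and $A$ is Azumaya there. Azumaya points are smooth and lie off $D$, so this set is the Azumaya locus. This consequence also follows from \cite[Theorem 3.8]{BGl}.

\subsection{A Lefschetz formula}

Write $\HP$ for periodic cyclic homology and $L(\sigma,B)$ for the supertrace of an automorphism $\sigma$ on $\HP(B)$. The link between $\HP(B)$ and the irreducible representations of $B$ is due to Kazhdan, Nistor and Schneider \cite{KNS}. We need an equivariant form of it.

\begin{lemma}\label{lLef}
Let $B$ be a module-finite algebra over an affine commutative algebra $R$, and let $\sigma$ be an $R$-linear automorphism of $B$ of finite order. For a closed point $x\in\Spec R$, let $\phi(x)$ be the number of isomorphism classes of simple $B/\mm_xB$-modules fixed by $\sigma$. Then $\phi$ is constructible, $\HP(B)$ is finite-dimensional, and $L(\sigma,B)=\int\phi\,d\chi$.
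\end{lemma}

\begin{proof}
By noetherian induction we may assume the lemma for the quotients of $B$ by nonzero $\sigma$-stable ideals. Nilpotent ideals affect neither $\phi$ nor $\HP$ \cite{Go}. So assume that $B$ is semiprime, with center $R'$. There is a non-zero-divisor $c\in R'$ such that $B_c$ is Azumaya over $R'_c$. Replacing $c$ by the product of its conjugates, we may assume $\sigma(c)=c$.

The simple $B$-modules are those of $B/cB$, together with one for each closed point of $\Spec R'_c$. Thus the inclusion $cR'\to cB$ of non-unital algebras is spectrum preserving in the sense of Baum and Nistor, and so it induces an isomorphism on $\HP$ \cite{BN}. For an affine commutative algebra, $\HP$ is the $\Z/2$-graded singular cohomology of its spectrum \cite{FT}. Excision \cite{CQ} now shows that $\HP(B)$ is finite-dimensional and that
\[
L(\sigma,B)-L(\sigma,B/cB)=L(\sigma,R')-L(\sigma,R'/cR').
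\]
The Lefschetz number of a finite order automorphism of a variety is the Euler characteristic of its fixed locus. So the right side equals $\chi\big((\Spec R'_c)^\sigma\big)$. The map $(\Spec R'_c)^\sigma\to\Spec R$ has finite fibers, and these fibers count the fixed simple modules not killed by $c$. The lemma for $B/cB$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{trep}(2)}

Let $\gr A$ be the category of finitely generated graded modules. For an open set $U\subseteq P=\Proj Z$, let $\DD(U)$ be the dg quotient of $D^b(\gr A)$ by the complexes whose cohomology has no support in $U$. The degree shift $\sigma$ acts on each $\DD(U)$. Fix $j\ge1$. We claim that $\HP(\DD(U))$ is finite-dimensional and that
\begin{equation}\label{Lef}
L(\sigma^j,\DD(U))=\int_U\ \sum_{m\mid j}m\,\nu_m\,d\chi .
\end{equation}

First let $U=P_f$, where $f\in Z$ is homogeneous of degree $k>0$. Graded $A_f$-modules are the same as $\Z/k$-graded modules over $A/(f-1)$, that is, as modules over
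\[
B:=\big(A/(f-1)\big)\rtimes\mu_k .
\]
This algebra has finite global dimension and is module-finite over $\mathcal O(P_f)$. So $\DD(U)\simeq\Perf B$, and $\sigma$ is the twist by a generator of the character group of $\mu_k$.

The $\C^\times$-orbits of simple $A$-modules not killed by $f$ correspond to the $\mu_k$-orbits of simple $A/(f-1)$-modules, with the same stabilizers. By Clifford theory for cyclic groups, an orbit with stabilizer of order $m$ gives exactly $m$ simple $B$-modules, and $\sigma$ permutes them cyclically. Hence $\sigma^j$ fixes exactly $\sum_{m\mid j}m\,\nu_m(x)$ simple $B$-modules over $x$. Lemma~\ref{lLef} gives \eqref{Lef} for $P_f$. By M\"obius inversion it also shows that each $\nu_m$ is constructible.

For open sets $U$ and $U'$, the quotient functors
\[
\DD(U\cup U')\to\DD(U)\quad\text{and}\quad\DD(U')\to\DD(U\cap U')
\]
have the same kernel, namely the complexes supported on $U'\setminus U$. Keller's localization theorem \cite{Ke2} therefore gives a $\sigma$-equivariant Mayer--Vietoris sequence in $\HP$. Now \eqref{Lef} follows for all $U$, by induction on the number of sets $P_f$ needed to cover $U$.

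The category $\DD(P)$ has the full exceptional collection $A,A(1),\dots,A(\ell-1)$ \cite{Or}. So $\HP_1(\DD(P))=0$, and the Chern character identifies $\HP_0(\DD(P))$ with
\[
K_0(\DD(P))\otimes\C=\C[t^{\pm1}]\big/\big(H_A(t)^{-1}\big).
\]
Here $\sigma$ acts as $t^{-1}$. Write $H_A(t)^{-1}=\prod_i(1-\lambda_it)$. Then \eqref{Lef} for $U=P$ says that $\sum_i\lambda_i^j=\sum_{m\mid j}m\,c_m$. Therefore
\[
\log H_A(t)=\sum_{j\ge1}\frac{t^j}{j}\sum_{m\mid j}m\,c_m=-\sum_{m\ge1}c_m\log(1-t^m),
\]
as required. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further directions}\label{sfurther}

Our proofs do not give explicit values for $M(d)$ or $C$. For the 3-dimensional Sklyanin algebras one can take $M=1$, and it would be useful to know the best value of $M(4)$.

Corollary~\ref{cPord} realizes every logarithmic Poisson bracket by a first order deformation. We have not shown that this deformation can be chosen to extend to all orders.

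Theorem~\ref{tmain}(2c) distinguishes only between leaves of dimension zero and leaves of positive dimension. For quantum groups, the dimensions of representations are expected to grow exponentially with the dimension of the leaf \cite{DKP}. We do not know a quantitative statement of this kind for all PI regular algebras.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Examples in dimensions 3 and 4}\label{sex}

\subsection{Sklyanin algebras}

Let $S$ be a 3-dimensional Sklyanin algebra of PI degree $n$. Its center is a hypersurface of degree $3n$ in variables $z_1,z_2,z_3,g$ of degrees $n,n,n,3$; see \cite[Section 2.3]{WWY}.

Suppose that $3\nmid n$ and $n\ge4$. Then $X$ is a threefold with an isolated hypersurface singularity \cite[Section 5.1]{WWY}, so $\Omega^1_Z$ is reflexive. The volume form has degree 3, and it identifies bivector fields of degree $j$ with $1$-forms of degree $j+3$. So the Jacobian bracket of \cite{WWY}, which corresponds to $dg$, is the only bracket of degree $0$ up to scalars. There are no nonzero brackets of negative degree. By Proposition~\ref{pdich}, every graded deformation of $S$ with $\deg\hbar>0$ is module-finite over its center. For these $n$, the brackets proposed in the last remark of \cite[Section 5]{WWY} are therefore zero.

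Suppose that $3\mid n$. Then $\mu_3$ acts trivially on $Z$, so it fixes every irreducible representation over the Azumaya locus. The complement of that locus gives three points of $\Proj Z$, which are permuted cyclically by an automorphism of $S$. Since $H_S(t)=(1-t)^{-3}$, Theorem~\ref{trep}(2) gives $c_1=3$. So there is exactly one free $\C^\times$-orbit over each of the three points. It contributes three irreducible representations over each nonzero singular point of $X$, in agreement with \cite[Theorem 1.4]{WWY}.

\subsection{The PI hypothesis is needed in Theorem~\ref{tmain}(1)}

Let $R=\C[y_1,y_2,y_3]$ and $\delta=y_2^2\partial_1+y_3^2\partial_2+y_1^2\partial_3$. Jouanolou \cite{Jo} showed that no nonconstant $a\in R$ divides $\delta(a)$. The Ore extension $A=R[x;\delta]$ is a noetherian Artin--Schelter regular domain with $d=\ell=4$. Algebras of this type appear in Pym's classification \cite{Py}.

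Let $g=ax^k+(\text{lower powers of }x)$ be normal, with $0\neq a\in R$. Since $[x,g]\in gA$, the polynomial $a$ divides $\delta(a)$, so it is constant. Then $[g,y_1]$ lies in $gA$ and has $x$-degree less than $k$, so it is zero. Its coefficient of $x^{k-1}$ is $ka\,y_2^2$, whence $k=0$. Thus the only normal elements of $A$ are the scalars.

\subsection{The bound is needed in Theorem~\ref{tmain}(2)}

Let $(m_{ij})$ be a general symmetric $4\times4$ matrix of linear forms in central variables $t_1,\dots,t_4$ of degree 2. Let $A$ be the graded Clifford algebra with relations $x_ix_j+x_jx_i=m_{ij}$. It is a PI regular algebra with $d=4$ \cite{LB}. Its center is $\C[t_1,\dots,t_4]$, and $D$ is the cone over the irreducible nodal quartic surface $\Sigma\subset\mathbb P^3$ given by $\det(m_{ij})=0$.

Let $\theta\in\XX^2$ have degree $0$. It induces a logarithmic bivector field on $\mathbb P^3$. Since $K_{\mathbb P^3}+\Sigma\sim0$, this corresponds, away from the nodes, to a $1$-form with logarithmic poles along $\Sigma$. The residue of the form is constant, and it is zero by the residue theorem on a general line. So the form is regular, and hence zero.

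It follows that $\theta=\epsilon\wedge v$, where $\epsilon$ is the Euler field and $v$ is a linear vector field tangent to $D$. A nodal K3 surface has no nonzero vector fields, so $v$ is a multiple of $\epsilon$ and $\theta=0$. Thus $A$ has no Poisson order with a nonzero bracket of degree $0$. By Proposition~\ref{pdich}, every graded deformation of $A$ over $\C[[\hbar]]$ is module-finite over its center.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
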